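# Polynomial-Time Optimal Sequential Equilibria with a Mediator in Extensive-Form Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Sandholm [1] showed that optimal communication and certification equilibria of timeable extensive-form games can be computed in polynomial time. These are Nash equilibria of a mediated game, so the optimum may rest on punishments that no player would carry out. We show that optimal *sequential* equilibria with a mediator can also be computed in polynomial time, under the same condition on messages, for any number of players, and without timeability. The earlier theorem is a special case. Our algorithm identifies the actions that a mediator can credibly recommend and then solves one linear program of quadratic size. We also prove two limits. First, no linear program of subquadratic size (up to $o(1)$ in the exponent) describes the communication equilibrium outcomes of every game, which answers a question of [1] for extended formulations. Second, as in the classical multistage model, our players may tell the mediator what they have just played. This has no effect on Nash outcomes, but without it the sequential problem is NP-hard.

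## 1 Introduction

A mediator who exchanges private messages with the players of an extensive-form game can greatly enlarge the set of equilibria. If the mediator only sends messages, one obtains notions of *correlated equilibrium*, over which optimization is NP-hard [7, 18]. If it also receives them, one obtains *communication equilibria* [2, 4], or *certification equilibria* [3] when some messages are verifiable. Zhang and Sandholm [1] proved that optimization over the latter two notions takes polynomial time in timeable games, provided that the messages satisfy the *nested range condition*.

Their theorem imposes no rationality off the equilibrium path. Suppose that an entrant decides whether to enter a market, and that the incumbent may then start a price war that hurts both. A mediator can keep the entrant out by promising to recommend the price war, although the incumbent would never obey. An optimizing mediator is drawn to such threats, because they relax its incentive constraints for free.

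The standard remedy is *sequential equilibrium* [6]. For multistage games with unverifiable messages, Myerson [4] and Sugaya and Wolitzky [5] characterized the sequentially rational outcomes as those of communication equilibria that avoid *codominated* actions. The definition of codomination quantifies over distributions on complete recommendation plans, of which there are exponentially many. To our knowledge, no polynomial-time algorithm was known for optimizing over these outcomes.

Our main result is a *polynomial-time algorithm for optimal sequential communication and certification equilibria in all perfect-recall games* (Theorem 3.2). The proof gives a polynomial-size *witness* that a recommendation can be believed, and finds all credible recommendations by two nested loops over witnesses. We add three results that place the theorem in context.

1. The theorem of [1] is a special case of ours, and it holds without timeability (Corollary 3.7).
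2. Our final linear program has size at most quadratic in the game tree. Zhang and Sandholm asked whether communication equilibria admit a smaller one. For programs that describe the set of outcomes, we show that the exponent 2 is optimal, already with two players (Theorem 3.8).
3. Our protocol lets a player attach an unverifiable *acknowledgment* to each move. The protocol of [1] has none, and for Nash outcomes the two are equivalent. We show that without acknowledgments the sequential problem is NP-hard (Theorem 3.9).

**Related work.**

*Optimal equilibria with a mediator.* We take from [1] the observation that only polynomially many transcripts can arise when at most one player deviates, as well as the linear program built on it. Zhang et al. [8] later solved that program by learning in a zero-sum game. Both papers concern Nash equilibria of the mediated game.

*Sequential rationality with a mediator.* Our witnesses are an extensive-form counterpart of the distributions in Myerson's definition of codomination [4]. From Sugaya and Wolitzky [5] we borrow the device of an extra message, sent only by mistake, after which players follow an equilibrium of the unmediated game. Their characterization is for multistage games with unverifiable reports, so we prove the version we need from scratch. Like both papers, we let players entertain the possibility that the mediator has erred. Gerardi and Myerson [11] study Bayesian games in which it cannot.

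*Computing refinements.* Marchesi and Gatti [9] compute one extensive-form perfect correlated equilibrium in polynomial time, with no optimality guarantee. Hoefer, Manurangsi, and Psomas [10] compute one sequential equilibrium of an unmediated sender–receiver game with evidence.

## 2 Preliminaries

**Extensive-form games.** A game $\Gamma$ has a finite tree of nodes $\mathcal H$, leaves $\mathcal Z$, and $n$ players with perfect recall and utilities $u_i\in[0,1]^{\mathcal Z}$. Each player has at least one information set (infoset). The actions at infoset $I$ are $A_I$, and $\Sigma$ is the set of all pairs $Ia$ with $a\in A_I$. The list of pairs that the owner of $I$ plays on the way to $I$ is $\sigma(I)$. The product of the chance probabilities on the path to $h$ is $p(h)>0$. All input numbers are rational. Infosets may span several levels of the tree, and the order of turns is arbitrary. An *outcome* is a distribution over $\mathcal Z$.

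The *true view* $m(h)$ is the list of all pairs $Ia$, of all players, on the path to $h$. For a true view $m$ ending in $Ia$, let
$$H_m=\{h\in I: m(ha)=m\}.$$

**Mediated games.** Each infoset $I$ has a finite set $S_I\supseteq\{I,\bot\}$ of legal reports. The family $\mathcal S=(S_I)$ satisfies the *nested range condition* (NRC) [12] if $I'\in S_I$ implies $S_{I'}\subseteq S_I$. *Communication* is the case in which all the sets $S_I$ are equal.

Given finite nonempty alphabets $R$ and $K$, the *mediated game* replaces each decision at an infoset $I$ by a *turn* with three steps.

1. The player sends a report $s\in S_I$.
2. The mediator sends her a private reply $r\in R$.
3. She chooses an action $a\in A_I$ together with an acknowledgment $c\in K$.

The mediator observes and remembers the sender, the report, its reply, and the acknowledgment. It observes nothing else. Acknowledgments are unverifiable, and they play the role of the reports about past actions in [4, 5]. The protocol of [1] is the case $|K|=1$. An *$\mathcal S$-certification equilibrium* is a mediator strategy together with a Nash equilibrium of the players against it.

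We call a player's infosets in the mediated game *points*. A point is her private history. It is a *report point* at step 1 and a *move point* at step 3.

**Sequential equilibrium.** We treat the mediator as a player with constant utility. A behavioral profile $(\pi,\mu)$ of the players and the mediator is a *sequential equilibrium* [6] if it is the limit of fully mixed profiles $(\pi^k,\mu^k)$ whose Bayesian beliefs converge, and $\pi$ is optimal at every point under the limit beliefs.

For a point $X$ of positive probability, let $g_X$ be the most that its owner can gain, conditional on $X$, by changing her strategy from $X$ on. By continuity, optimality at $X$ in the limit is equivalent to $g_X(\pi^k,\mu^k)\to0$.

## 3 Sequential $\mathcal S$-certification equilibria

**Definition 3.1.** A *sequential $\mathcal S$-certification equilibrium* of $\Gamma$ is a sequential equilibrium of the mediated game, for some finite $R$ and $K$. Its *support* is the set of $Ia\in\Sigma$ such that $a$ has positive probability at some move point at $I$, on or off the equilibrium path.

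Such equilibria exist. The game $\Gamma$ has a sequential equilibrium $\beta$ [6], which *lifts* to the mediated game by letting everyone send uniformly random messages and ignore all messages. The support of the lift is $\{Ia:\beta(a\mid I)>0\}$.

A player is *direct* if she reports her true infoset and plays the action that the mediator recommends. We can now state the main result.

**Theorem 3.2.** *There is a polynomial-time algorithm that takes a perfect-recall game $\Gamma$, a family $\mathcal S$ satisfying NRC, and an objective $u_{\mathsf M}\in\mathbb Q^{\mathcal Z}$, and returns a mediator strategy $x$ with the following properties.*

1. *In some sequential $\mathcal S$-certification equilibrium, the mediator plays $x$, and each player is direct for as long as she has been direct and the mediator has followed $x$, whatever the other players have done.*
2. *This equilibrium maximizes $\mathbb E\,u_{\mathsf M}[z]$ over all sequential $\mathcal S$-certification equilibria.*

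*Moreover, the algorithm constructs a linear program with $O(|\mathcal H||\Sigma|)$ nonzero coefficients whose feasible set projects exactly onto the set of sequential $\mathcal S$-certification equilibrium outcomes.*

As in [1], the equilibrium is represented by the mediator's strategy. We prove that suitable beliefs exist, along with suitable behavior after a player's own deviation or a mediator's error. The algorithm does not list them.

Section 3.1 proves the theorem from three propositions, whose proofs are in Appendix A. Section 3.2 recovers the theorem of [1], and Section 3.3 proves the two negative results.

### 3.1 Proof of Theorem 3.2: Witnesses and credible recommendations

A *direct mediator* ignores acknowledgments and keeps a list $v$, its *view*. A report of player $i$ is *valid* if it is an infoset $I$ of hers and $\sigma(I)$ equals the sublist of $v$ belonging to $i$. The mediator answers a valid report $I$ with a *recommendation* $a\in A_I$, drawn from a distribution that depends on $v$ and $I$, and appends $Ia$ to $v$. It answers any other report with $\bot$ and appends $\bot_i$. By Kuhn's theorem, giving it private random state adds no power. A direct mediator normally starts from the empty view, but we will also start it from other true views.

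A set $D\subseteq\Sigma$ is *total* if it contains an action at every infoset. A direct mediator is *$D$-direct* if all its recommendations, at all views, lie in $D$. Started from the empty view, it is a *$D$-direct equilibrium* if direct play is a Nash equilibrium against it.

We seek the set $D$ whose $D$-direct equilibria give exactly the sequential outcomes. A player who receives a surprising recommendation needs an explanation under which obeying is optimal. That explanation may involve surprising recommendations to others, so we must avoid circularity. We therefore keep a set $C$ of recommendations that are already explained, and require optimality for all the rest.

A *run* is a pair $(m,m')$ of nonempty true views with $m$ a prefix of $m'$, possibly equal to it. Its *live* entries are the last entry of $m$ and all later entries of $m'$. Informally, the earlier entries may be mistakes, while the live ones are obeyed recommendations. Given $C$, the run is a *first exit at $Ia$* if $m'$ ends in $Ia\notin C$ and all earlier live entries of the same player lie in $C$.

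Let $h\in I$, and suppose that a direct mediator $x$ has just recommended $a$ at $h$ and holds the view $m(ha)$. Write $\Delta(x,h,a,\xi)$ for the expected gain of the owner of $I$ from continuing with strategy $\xi$ instead of directly, when everyone else is direct.

**Definition 3.3.** Let $C\subseteq D\subseteq\Sigma$ with $D$ total. Take a distribution $w$ over the true views that end in $D\setminus C$, and for each such view $m$ a $D$-direct mediator $x^m$ started at $m$. For a view $v$ extending $m$, let $y^m[v]$ be $w_m$ times the product of the probabilities with which $x^m$ makes the recommendations in $v$ after $m$. These data form a *$(C,D)$-witness* $W$ if, for every $Ia\notin C$ and every continuation strategy $\xi$ of the owner of $I$,
$$\sum_{\substack{(m,m')\text{ first}\\ \text{exit at }Ia}}\ \sum_{h\in H_{m'}} y^m[m']\,p(h)\,\Delta(x^m,h,a,\xi)\le0. \tag{1}$$
We write $\operatorname{live}(W)$ for the set of live entries of the runs with $y^m[m']>0$.

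Note that $\operatorname{live}(W)\subseteq D$ and $\operatorname{live}(W)\not\subseteq C$. The algorithm is as follows.

> 1. Set $D\leftarrow\Sigma$.
> 2. Set $C\leftarrow\varnothing$. While a $(C,D)$-witness $W$ exists, set $C\leftarrow C\cup\operatorname{live}(W)$.
> 3. If $C\ne D$, set $D\leftarrow C$ and return to step 2.
> 4. Set $D^*\leftarrow D$, and return a $D^*$-direct equilibrium that maximizes $\mathbb E\,u_{\mathsf M}[z]$.

We call the elements of $D^*$ *credible*. The first proposition says that each step is efficient.

**Proposition 3.4.** *Let $D$ be total. The outcomes of $D$-direct equilibria are the projection of a linear program with $O(|\mathcal H||\Sigma|)$ nonzero coefficients, and each feasible solution yields a corresponding mediator. For $C\subseteq D$, one can find a $(C,D)$-witness, or decide that none exists, in polynomial time.*

The second says that the algorithm discards nothing that a sequential equilibrium uses.

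**Proposition 3.5.** *Assume NRC, and take a sequential $\mathcal S$-certification equilibrium with support $E$.*

1. *Its outcome is the outcome of an $E$-direct equilibrium.*
2. *If $C\subseteq D$, $E\subseteq D$, and $E\not\subseteq C$, then a $(C,D)$-witness exists.*

The third says that everything the algorithm keeps can be used.

**Proposition 3.6.** *Let $D$ contain the support of a sequential equilibrium $\beta$ of $\Gamma$. Suppose that $\varnothing=C_0\subset\dots\subset C_T=D$, where $C_t=C_{t-1}\cup\operatorname{live}(W_t)$ for a $(C_{t-1},D)$-witness $W_t$. Then every $D$-direct equilibrium $x$ has property 1 of Theorem 3.2.*

To combine them, let $E$ be the support of any sequential $\mathcal S$-certification equilibrium. If $E\subseteq D$ when step 2 begins, then by Proposition 3.5(2) that step cannot end before $E\subseteq C$. Hence $E\subseteq D$ throughout. Applied to the lift of $\beta$, this shows that $D$ is always total and contains the support of $\beta$.

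Every witness enlarges $C$, and every return to step 2 shrinks $D$. So there are at most $(|\Sigma|+1)^2$ searches for a witness. Only the sets $C$ and $D$ pass from one search to the next, so the running time is polynomial by Proposition 3.4.

By Proposition 3.5(1), every sequential outcome is the outcome of a $D^*$-direct equilibrium. The last execution of step 2 supplies the chain required by Proposition 3.6, which gives the converse and property 1. Proposition 3.4 supplies the final linear program. This proves Theorem 3.2. ∎

### 3.2 Nash equilibria as a special case

**Corollary 3.7.** *Under NRC, an optimal $\mathcal S$-certification equilibrium can be computed in polynomial time in every perfect-recall game, timeable or not. The set of outcomes is the same with and without acknowledgments.*

*Proof.* By Lemma A.1 below, every $\mathcal S$-certification equilibrium outcome is that of a $\Sigma$-direct equilibrium. Direct mediators ignore acknowledgments, so the second claim follows.

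For the first claim we reduce to Theorem 3.2. Form $\Gamma^+$ by adding a new player who moves first, unobserved, and whose only reports are her infoset and $\bot$. Her action *real* leads to $\Gamma$ and pays her 1. Her action *void* leads to a copy of $\Gamma$ in which all utilities are 0.

Run the algorithm on $\Gamma^+$, and suppose that $D$ contains all pairs of $\Gamma$. If such a pair $Ia$ is not in $C$, take a point mass on a true view that begins with *void* and ends in $Ia$, with any $D$-direct mediator. All gains in (1) vanish, so this is a witness. By induction, all pairs of $\Gamma$ are credible. So is *real*, which every equilibrium plays with probability 1. The sequential outcomes of $\Gamma^+$ are therefore exactly the outcomes of the $\Sigma$-direct equilibria of $\Gamma$, and the returned mediator restricts to an optimal one. ∎

### 3.3 The limits of the result

**The size of the program.** The *extension complexity* $\operatorname{xc}(P)$ of a polytope $P$ is the least number of facets of a polytope that projects linearly onto $P$. We use two published results.

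- Yannakakis [15]: if $\dim P\geq1$, then $\operatorname{xc}(P)$ equals the nonnegative rank of the slack matrix between the inequalities of any description of $P$ and the vertices of $P$. Consequently, the slack matrix between any valid inequalities and any points of $P$ has nonnegative rank at most $\operatorname{xc}(P)$.
- Kwan, Sauermann, and Zhao [14, Theorem 1.4, in polar form]: for every $N$ there is a polytope with at most $N$ facets, dimension $N^{o(1)}$, and extension complexity $N^{1-o(1)}$.

**Theorem 3.8.** *There are arbitrarily large two-player games of depth three whose polytope of communication equilibrium outcomes has extension complexity $|\mathcal H|^{2-o(1)}$. The same holds for sequential communication equilibria.*

*Proof.* Let $P$ be the polytope of [14], of dimension $d$. Embed it affinely in the simplex over a set $O$ of size $d+1$. Write its facet inequalities as $\varphi_i\cdot\nu\ge0$ for $i\in[N]$, repeating some if necessary, with $\|\varphi_i\|_\infty\le1/2$. Add an element $o_0$, and put $\varphi_i(o_0)=0$.

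Chance draws one of $2N$ types $e_1,\dots,e_N,f_1,\dots,f_N$ uniformly. Player 1 sees the type and has a single action. Player 2 sees nothing, has constant utility, and picks $o\in O\cup\{o_0\}$. Player 1 receives $1/2-\varphi_i(o)$ with type $e_i$, and $1/2$ with type $f_j$. The tree has $N^{1+o(1)}$ nodes.

Let $\nu_t$ be the distribution of $o$ given type $t$, which is a linear function of the outcome. Type $e_i$ can imitate type $f_j$, so every equilibrium outcome satisfies
$$\varphi_i\cdot\nu_{f_j}-\varphi_i\cdot\nu_{e_i}\ge0\qquad(i,j\in[N]).$$
For $j'\in[N]$ and a vertex $\nu$ of $P$, consider the mediator that recommends $o\sim\nu$ after the report $f_{j'}$, and $o_0$ after any other report. This is an equilibrium, since $\varphi_i\cdot\nu\geq0$ for all $i$. Its slack in inequality $(i,j)$ is $\varphi_i\cdot\nu$ if $j=j'$, and 0 otherwise.

These slacks form a block-diagonal matrix with $N$ copies of a slack matrix of $P$. (A similar structure underlies the additivity result for pyramids in [16].) A nonnegative rank-one summand cannot meet two blocks, so the nonnegative rank is $N\operatorname{xc}(P)=N^{2-o(1)}$. Proposition 3.4 gives the matching upper bound.

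Finally, the game has a fully mixed sequential equilibrium. Hence $D^*=\Sigma$, and the two outcome sets coincide. ∎

**The role of acknowledgments.** Without acknowledgments, the mediator may have no way to learn of a mistake in a player's last move. Consistency of beliefs can then encode satisfiability.

**Theorem 3.9.** *If $|K|=1$ is required, then it is NP-hard to distinguish whether the optimal sequential communication equilibrium has value 1 or 0. This holds for timeable games with fixed turn order and no chance moves, with the number of players part of the input.*

*Proof.* Take a 3-CNF formula on $N$ variables, with three distinct variables in each clause. An entrant, $N$ variable players, and a judge move in that order. The entrant chooses *in* or *out*, which the variable players observe.

- After *in*, each variable player makes one forced move, and the judge is called.
- After *out*, each variable player chooses from $\{0,1,*\}$ without seeing the others' choices. The game ends as soon as four digits have been played. After the last variable player, the judge is called if all played $*$, or if exactly three digits were played and they falsify a clause. Otherwise the game ends.

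The judge has a single infoset. She receives $1/2$ for *acquit*. For *punish* she receives 1 at the all-$*$ node and 0 elsewhere. She receives 0 if she is not called. A variable player receives 0 if she plays $*$, and 1 otherwise. The entrant receives $1/2$ for *out*. After *in*, he receives 1 if acquitted and 0 if punished. The objective is the probability of *out*. The tree has $O(N^4)$ nodes.

Suppose that an assignment $\alpha$ satisfies the formula. Consider the profile (*out*, $\alpha$, *punish*), with trembles of size $\varepsilon$ to $*$ and of size $\varepsilon^{N+1}$ to every other action. The all-$*$ node has probability $\Theta(\varepsilon^N)$. Every other node of the judge requires *in* or a digit that contradicts $\alpha$, so it has probability $O(\varepsilon^{N+1})$. The profile is thus a sequential equilibrium of value 1, and it lifts.

Now suppose that the formula is unsatisfiable, and take any sequential equilibrium of a mediated game with $|K|=1$. The action $*$ has limit probability 0 at every point. Fix a move point $X$ of the judge, and a node of $X$ at which everyone played $*$. For each variable player $i$, choose a digit $\alpha_i$ that has positive limit probability at her move point on this path.

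The assignment $\alpha$ falsifies some clause. Change the actions of that clause's three players from $*$ to $\alpha_i$, keeping all messages. This gives another node of $X$. Nobody else observes these actions, so only three factors of the reach probability change, and the new node is infinitely more likely in the limit. The judge therefore puts belief 0 on all-$*$ at every move point, and always acquits. The entrant plays *in*, and the value is 0. ∎

## 4 Conclusions and future research

Optimizing over mediated equilibria remains polynomial when all threats must be credible and the game is not timeable. The final linear program has essentially optimal size. Several questions remain.

1. Is the problem tractable for refinements that also exclude weakly dominated behavior, such as quasi-perfect equilibrium?
2. What is its complexity if players are certain that the mediator never errs, as in [11]?
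3. Does Theorem 3.9 hold with a constant number of players?
4. Can beliefs and behavior after a mediator's error also be computed efficiently? Our construction of them uses an equilibrium of the unmediated game.

## References

[1] B. H. Zhang and T. Sandholm. Polynomial-time optimal equilibria with a mediator in extensive-form games. *NeurIPS*, 2022. arXiv:2206.15395.

[2] F. Forges. An approach to communication equilibria. *Econometrica*, 1986.

[3] F. Forges and F. Koessler. Communication equilibria with partially verifiable types. *Journal of Mathematical Economics*, 2005.

[4] R. B. Myerson. Multistage games with communication. *Econometrica* 54:323–358, 1986.

[5] T. Sugaya and A. Wolitzky. The revelation principle in multistage games. *Review of Economic Studies* 88:1503–1540, 2021.

[6] D. M. Kreps and R. Wilson. Sequential equilibria. *Econometrica*, 1982.

[7] B. von Stengel and F. Forges. Extensive-form correlated equilibrium: Definition and computational complexity. *Mathematics of Operations Research*, 2008.

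[8] B. H. Zhang, G. Farina, I. Anagnostides, F. Cacciamani, S. McAleer, A. Haupt, A. Celli, N. Gatti, V. Conitzer, and T. Sandholm. Computing optimal equilibria and mechanisms via learning in zero-sum extensive-form games. *NeurIPS*, 2023. arXiv:2306.05216.

[9] A. Marchesi and N. Gatti. Trembling-hand perfection and correlation in sequential games. *AAAI*, 2021. arXiv:2012.06528.

[10] M. Hoefer, P. Manurangsi, and A. Psomas. Algorithmic persuasion with evidence. arXiv:2008.12626.

[11] D. Gerardi and R. B. Myerson. Sequential equilibria in Bayesian games with communication. *Games and Economic Behavior*, 2007.

[12] J. R. Green and J.-J. Laffont. Partially verifiable information and mechanism design. *Review of Economic Studies*, 1986.

[13] D. Koller, N. Megiddo, and B. von Stengel. Fast algorithms for finding randomized strategies in game trees. *STOC*, 1994.

[14] M. Kwan, L. Sauermann, and Y. Zhao. Extension complexity of low-dimensional polytopes. arXiv:2006.08836.

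[15] M. Yannakakis. Expressing combinatorial optimization problems by linear programs. *Journal of Computer and System Sciences*, 1991.

[16] H. R. Tiwary, S. Weltge, and R. Zenklusen. Extension complexities of Cartesian products involving a pyramid. *Information Processing Letters*, 2017.

[17] R. Selten. Reexamination of the perfectness concept for equilibrium points in extensive games. *International Journal of Game Theory*, 1975.

[18] V. Cheval, F. Horn, S. Paul, and M. Shirmohammadi. On the complexity of the optimal correlated equilibria in extensive-form games. arXiv:2507.11509.

## A Omitted proofs

### A.1 Proposition 3.4

The first part follows [1]. A *state for player $i$* is a pair $(h,v)$ of a node and a view that can occur between turns, under some direct mediator, when all players except $i$ are direct. The node $h$ fixes the order of the entries of $v$ and the entries of the other players. The entries of $i$ form one of her sequences, followed by copies of $\bot_i$. Summing over the players, there are at most $|\mathcal H|(|\Sigma|+n)\le2|\mathcal H||\Sigma|$ states, and they can be enumerated from the root. Let $V$ be the set of views that occur in them.

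For a true view $m$, let $Y_m(D)$ be the cone of nonnegative vectors $y$, indexed by the views in $V$ that extend $m$, such that
$$\sum_{a\in A_I}y[v\cdot Ia]=y[v],\qquad y[v\cdot\bot_i]=y[v],\qquad y[v\cdot Ia]=0\ \text{ for }Ia\notin D,$$
whenever the indices exist. These are sequence-form constraints [13]. The elements of $Y_m(D)$ are the nonnegative multiples of the realization plans of $D$-direct mediators started at $m$. To recover the mediator, recommend $a$ with probability $y[v\cdot Ia]/y[v]$. Where this is undefined, recommend a fixed action from $D$.

All invalid reports have the same effect as $\bot$, so we merge them. A deviator's private history is then determined by the state. Her strategies form a sequence-form polytope $\{\xi\ge0:F_i\xi=f_i\}$ whose size is linear in her number of states. Against $y\in Y_\varnothing(D)$ with $y[\varnothing]=1$, her utility is
$$y^\top B_i\xi=\sum_{(z,v)}p(z)\,u_i[z]\,y[v]\,\xi[z,v].$$
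The sum is over her terminal states, and $\xi[z,v]$ is the weight of her own sequence in that state.

Let $\xi_i^*$ be her direct strategy. By linear programming duality, it is a best response if and only if some vector $\lambda_i$ satisfies
$$F_i^\top\lambda_i\ge B_i^\top y,\qquad f_i^\top\lambda_i\le y^\top B_i\xi_i^*. \tag{2}$$
Altogether there are $O(|\mathcal H||\Sigma|)$ nonzero coefficients. The outcome is the linear image $z\mapsto p(z)\,y[m(z)]$.

To search for a witness, use a vector $y^m\in Y_m(D)$ for each of the at most $|\mathcal H|$ true views that end in $D\setminus C$, and require $\sum_m y^m[m]=1$. Fix $Ia\notin C$, owned by $i$. Sum $p(z)u_i[z]y^m[v]\xi[z,v]$ over the first exits $(m,m')$ at $Ia$, the nodes $h\in H_{m'}$, and the terminal states $(z,v)$ for $i$ that can follow the recommendation $a$ at $h$ with view $m'$. Here $\xi$ ranges over her continuation strategies in sequence form. The left side of (1) is this bilinear form at $\xi$ minus its value at the direct strategy. Dualizing as in (2), once for each $Ia\notin C$, gives a feasibility program of polynomial size. ∎

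### A.2 Proposition 3.5

Fix a behavioral profile $(\pi,\mu)$ of a mediated game, and define its support $E$ as in Definition 3.1. A *record* $\omega$ is the list of completed turns $(I,s,r,a,c)$ along a path from the root. It determines a true view $m(\omega)$. For nonempty $\omega$, each $h\in H_{m(\omega)}$ gives exactly one path with record $\omega$ whose last turn takes place at $h$. We first give the usual simulation argument, started from an arbitrary record.

**Lemma A.1.** *Assume NRC. For each record $\omega$ there is an $E$-direct mediator $x^\omega$, started at $m(\omega)$, with the following properties. They hold from the root if $\omega$ is empty, and otherwise from the last recommendation at each $h\in H_{m(\omega)}$.*

1. *Direct play against $x^\omega$ has the same outcome as completing $\omega$ and then following $(\pi,\mu)$.*
2. *Any unilateral deviation $\xi$ against $x^\omega$ has the same outcome as a unilateral deviation $\tilde\xi$ in the mediated game. The strategy $\tilde\xi$ depends only on $\xi$ and on the deviator's own turns in $\omega$.*

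*Proof.* The mediator keeps a simulated list of turns, initially $\omega$. On a valid report $I'$ from player $i$, it samples $s$ from $\pi_i$ at her simulated private history followed by $I'$. It then samples $r$ from $\mu$ and $(a,c)$ from $\pi_i$, records the turn, and recommends $a$. On an invalid report, it feeds $\mu$ the report $\bot$, samples a reply, and feeds it a fixed acknowledgment. We extend $\mu$ arbitrarily to impossible transcripts.

Validity ensures that the simulated private history is an actual point of the mediated game. Hence $I'a\in E$. Property 1 is immediate.

For property 2, the deviator runs her own part of the simulation. When $\xi$ would make a valid report $I'\in S_I$ at her true infoset $I$, she sends the simulated report $s$. This is legal because $s\in S_{I'}\subseteq S_I$. On receiving the reply she samples $(a,c)$ and passes $a$ to $\xi$. She then plays the action that $\xi$ chooses, with acknowledgment $c$. When $\xi$ would make an invalid report, she sends $\bot$, passes $\bot$ to $\xi$, and uses the fixed acknowledgment. If she deviates in the last turn of $\omega$, she keeps the acknowledgment listed there. The two processes then coincide. ∎

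Taking $\omega$ empty shows that every Nash equilibrium outcome is the outcome of an $E$-direct equilibrium. This proves part 1.

For part 2, let $(\pi^k,\mu^k)\to(\pi,\mu)$ be the defining sequence of the equilibrium. Let $q^k(\omega)$ be the product of the probabilities of all choices in $\omega$ under $(\pi^k,\mu^k)$, so that the path $(\omega,h)$ has probability $q^k(\omega)p(h)$. For $\omega'$ extending $\omega$, let $q(\omega'\mid\omega)$ be the product of the probabilities of the additional choices under $(\pi,\mu)$.

Call a turn *marked* if $Ia\notin C$ and $\pi$ gives $(a,c)$ positive probability at that move point. Whether a turn is marked depends only on its owner's private history. Let $\Omega$ be the set of records whose last turn is their only marked turn. It is nonempty, because $E\not\subseteq C$.

Put $\rho_k=\sum_{\omega\in\Omega}q^k(\omega)$, and pass to a subsequence on which $q^k(\omega)/\rho_k\to w(\omega)$ for all $\omega\in\Omega$. Let $w_m$ be the total weight of the records with view $m$. Let $x^m$ be the corresponding mixture of the mediators $x^\omega$, or any $D$-direct mediator if $w_m=0$. Since $E\subseteq D$, these mediators are $D$-direct and the views of positive weight end in $D\setminus C$.

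It remains to check (1) for $Ia\notin C$, owned by $i$. Conditioning on the simulated record, its left side equals
$$\sum_{(\omega,\omega')}w(\omega)\,q(\omega'\mid\omega)\sum_{h\in H_{m(\omega')}}p(h)\,\Delta(x^{\omega'},h,a,\xi). \tag{3}$$
The sum is over $\omega\in\Omega$ and extensions $\omega'$ such that $(m(\omega),m(\omega'))$ is a first exit at $Ia$.

Let $\Omega'$ be the set of records whose last turn plays $Ia$ and is the only marked turn of player $i$. If $\omega\in\Omega$ and $q(\omega'\mid\omega)>0$, then the marked turns of $\omega'$ are exactly its live turns outside $C$. Such a pair is therefore a first exit at $Ia$ if and only if $\omega'\in\Omega'$. Each $\omega'\in\Omega'$ has a unique prefix $\omega\in\Omega$, and
$$w(\omega)\,q(\omega'\mid\omega)=\lim_k q^k(\omega')/\rho_k .$$
So (3) is a sum over $\omega'\in\Omega'$ and $h\in H_{m(\omega')}$, with weights $\lim_k q^k(\omega')p(h)/\rho_k$.

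Membership in $\Omega'$ depends only on the last move point $X$ and the choice $(a,c)$ made there. For fixed $(X,a,c)$, the pairs $(\omega',h)$ correspond one-to-one to the nodes of $X$. Their weights are a nonnegative multiple of the equilibrium belief at $X$.

By Lemma A.1, the term $\Delta$ compares a strategy $\tilde\xi$, which is the same at all these nodes, with playing $(a,c)$ and then following $\pi_i$. The latter is optimal at $X$, because $\pi_i$ is optimal there and gives $(a,c)$ positive probability. Each triple $(X,a,c)$ thus contributes at most 0 to (3). ∎

### A.3 Proposition 3.6

Let $K$ be the set of actions. Let $R$ consist of the actions, $\bot$, and one new reply $\star$. Let $\beta^k\to\beta$ be the fully mixed sequence that defines $\beta$.

A point is *good* if its private history meets three conditions:

- All reports were truthful.
- The replies were zero or more copies of $\star$, followed by zero or more recommendations in $D$.
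- In all completed turns, any recommendation was obeyed and the acknowledgment named the action taken.

All other points are *bad*. Successors of bad points are bad. At good points, define $\pi^k$ as follows: report truthfully, obey a recommendation, draw the action from $\beta^k$ after $\star$, and acknowledge the action taken.

A *mode* is a sequence $M=(M^k)$ of randomized mediator strategies with two properties. First, a player who reports truthfully at a good point always arrives at a good point, whatever the others have done. Second, the set of points that have positive probability under $(\pi^k,M^k)$ does not depend on $k$. We say that $M$ *reaches* these points.

A mode *justifies* a point $X$ that it reaches if $g_X(\pi^k,M^k)\to0$. This is well defined, since the other players stay at good points when the owner of $X$ deviates. A finite list of modes *covers* the points that its modes reach. It is *sound* if every covered point is justified by the first mode that reaches it.

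The mediator $x$ is a mode. Since direct play is a Nash equilibrium against it, the list $(x)$ is sound. The later modes in our list will be increasingly unlikely errors of the mediator.

**Lemma A.2.** *If a sound list $(M_0=x,M_1,\dots,M_L)$ covers all good points, then $x$ has property 1 of Theorem 3.2.*

*Proof.* Let $\gamma_k$ be the least positive probability of any point under any $(\pi^k,M_\ell^k)$. Put $\delta=\gamma_k/(k+1)$ and $\eta=\delta^{L+1}$. The mediator privately selects $M_\ell^k$ with probability proportional to $\delta^\ell$, and uniformly random replies with probability proportional to $\eta$. Its behavioral equivalent is fully mixed.

At every point, a player *trembles* to a uniform choice with probability $\eta$. Otherwise she follows $\pi^k$ at good points and chooses freely at bad points. Regard the mediator and the good points as chance. What remains is a perturbed game with perfect recall, which has a behavioral equilibrium [17]. Use it for the free choices.

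Every bad point $X$ has positive probability, so its owner's free choices from $X$ on are conditionally optimal. All her later points are bad, so she can imitate any continuation strategy up to trembles. Thus $g_X=O(\eta)$.

Now let $X$ be good, and let $M_\ell$ be the first mode that reaches it. Reaching $X$ in mode $M_\ell$ without trembles has probability $\Omega(\delta^\ell\gamma_k)$. Any other way of reaching $X$ requires a later mode, the uniform mediator, or a tremble, and these have total probability $O(\delta^{\ell+1})$. The ratio is $O(1/k)$. Hence, conditional on $X$ and uniformly over the owner's continuation strategies, payoffs are within $o(1)$ of those under $(\pi^k,M_\ell^k)$. Soundness gives $g_X\to0$.

Pass to a subsequence on which strategies and beliefs converge. The limit is a sequential equilibrium. Its mediator is realization-equivalent to $x$, and its players follow $\lim_k\pi^k$ at good points. Against $x$, a player who has been direct and has acknowledged her actions is always at a good point and never hears $\star$. ∎

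We build the list with two tools. The first uses the *fallback rule*. This rule replies $\star$ to a player who has so far been sent nothing but $\star$. To any other player who reports one of her infosets $I$, it recommends a fresh sample from $\beta(\cdot\mid I)$. Otherwise it replies $\bot$. Its recommendations lie in $D$.

A *fallback successor* of a good move point $X$ is a later good point of the same player in which all replies after $X$, if there are any, are possible under this rule. A list is *closed* if it covers all good points that contain no recommendation, and all fallback successors of covered move points.

**Lemma A.3.** *Every sound list extends to a sound closed list.*

*Proof.* Consider a mode that always sends $\star$ to everyone except possibly player $j$, and whose replies to $j$ depend only on her own transcript and fresh randomness. The others then play $\beta^k$ whatever $j$ does. At any reached point of $j$ at infoset $I$, her belief about the node of $\Gamma$ is the belief that $\beta^k$ induces at $I$. Each of her continuation strategies amounts to a mixed continuation strategy in $\Gamma$.

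Suppose that at such a point the current reply, if any, and all later replies to truthful play follow the fallback rule. Then $\pi^k_j$ amounts to $\beta^k_j$, or to $\beta_j$ with the first action possibly fixed within its support. Since $\beta$ is sequential, the point is justified.

First append the mode that always sends $\star$. It reaches and justifies all good points without recommendations.

Next, suppose that a covered move point $X$ of $j$ has an uncovered fallback successor. Append the following mode. It sends $\star$ to the others. It sends $j$ the replies listed in $X$ for as long as her reports agree with $X$, and uses the fallback rule once they disagree or the list ends. This mode reaches all fallback successors of $X$. The other players' points are already covered, as are $X$ and its predecessors. Every other point that it reaches is justified by the argument above. There are finitely many points, so repeating this step gives a closed list. ∎

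The second tool steers play to a chosen view. A *script* $\theta$ is a nonempty true view $m_\theta$ with some entries starred, subject to three conditions: each player's starred entries precede her unstarred ones, the unstarred entries lie in $D$, and the last entry is unstarred. Read a starred entry $Ia$ as the reply $\star$ followed by the action $a$, and an unstarred one as the recommendation $a$. Each entry then determines a good move point of its owner.

A *staging* is a finite family of scripts $\theta$, each with a weight $\lambda_\theta>0$ and a $D$-direct mediator $x^\theta$ started at $m_\theta$. A script may appear more than once. The *ideal play* of the staging draws $\theta$ and $h\in H_{m_\theta}$ with probability proportional to $\lambda_\theta\,p(h)$. It gives the players the private histories described by $\theta$, and continues from the last recommendation with $x^\theta$ and direct play.

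**Lemma A.4.** *Take a sound closed list and a staging such that:*

- *(a) the move points of all non-final entries of the scripts are covered;*
- *(b) in the ideal play, direct play is conditionally optimal at every uncovered point of positive probability.*

*Then the list extends to a sound closed list that covers every point of positive probability in the ideal play.*

*Proof.* Let $b_k(\theta)$ be the product of $\beta^k(a\mid I)$ over the starred entries $Ia$ of $\theta$. The new mode draws $\theta$ with probability proportional to $\lambda_\theta/b_k(\theta)$. It gives the scripted replies for as long as the senders, reports, and acknowledgments agree with $\theta$. If it delivers the last scripted reply, it *succeeds* and continues as $x^\theta$. At an earlier disagreement it *fails*, and uses the fallback rule from then on.

This is a mode. Scripted and fallback replies keep good players good. After success, a good player's actual sequence is her part of the view, so $x^\theta$ treats her truthful reports as valid.

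Success with $\theta$ at $h$ has probability proportional to $(\lambda_\theta/b_k(\theta))\cdot b_k(\theta)\,p(h)$. Conditional on success, play is therefore exactly the ideal play, for every $k$.

A point reached before success or after failure either contains no recommendation, or is the move point of a non-final entry, or is a fallback successor of such a move point. All of these are already covered. So an uncovered point is reached only once the mode has succeeded, and (b) shows that it is justified. Append this mode and apply Lemma A.3. ∎

We now prove by induction on $t$ that some sound closed list beginning with $x$ covers every good point whose recommendations all lie in $C_t$. Each list will extend the previous one. For $t=0$ this is Lemma A.3. For $t=T$, Lemma A.2 then proves the proposition.

For a run $(m,m')$ of $W_t$ with $y^m[m']>0$, define its *standard script* as follows. Its view is $m'$. An entry is starred if and only if its owner has a non-live entry outside $C_{t-1}$ at that position or later. The inductive step has two parts.

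*Staging the witness.* For each $m$ with $w_m>0$, take the standard script of $(m,m)$, with weight $w_m$ and mediator $x^m$. Call the ideal play $\mathcal P_t$. Unstarred non-final entries lie in $C_{t-1}$, so (a) holds by induction. Also by induction, every uncovered good point contains a recommendation outside $C_{t-1}$. So (b) follows from this claim:

> $(\dagger)$ In $\mathcal P_t$, direct play is conditionally optimal at every point of positive probability that contains a recommendation outside $C_{t-1}$.

To prove it, let $Ia$ be the first such recommendation in the point, and let $X$ be the move point at which it was received. Whenever $\mathcal P_t$ reaches $X$, the entry $Ia$ is live. Its owner's earlier live entries were recommendations, so they lie in $C_{t-1}$. The run is therefore a first exit at $Ia$.

Conversely, in any first exit at $Ia$, all her earlier entries outside $C_{t-1}$ are non-live. Her starred entries are then exactly those of $\sigma(I)$ up to and including the last one outside $C_{t-1}$. This pattern depends only on $I$, so she is at $X$.

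Inequality (1) thus says exactly that direct play is optimal conditional on $X$. It is then also optimal at every later point that direct play reaches with positive probability. This proves $(\dagger)$. By Lemma A.4, we extend the list to cover all points reached in $\mathcal P_t$.

*Copying to other private histories.* Suppose that some good point with all recommendations in $C_t$ is still uncovered. Choose one, $X$, whose predecessors are covered, and let $j$ be its owner. Since the list is closed, $X$ is a move point whose last reply is a recommendation $Ia$.

Let $t'\le t$ be the index with $Ia\in C_{t'}\setminus C_{t'-1}$. Then $Ia\in\operatorname{live}(W_{t'})$, so $\mathcal P_{t'}$ reaches a move point $X'$ of $j$ that ends in the recommendation $Ia$. By perfect recall, $X$ and $X'$ differ only in which earlier replies were $\star$.

Take all runs $(m,m')$ of $W_{t'}$ with $y^m[m']>0$ whose standard scripts end at $X'$. In each script, change the stars on the entries of $j$ to match $X$. Give it weight $y^m[m']$ and the mediator $x^m$ continued from $m'$. The ideal play of this staging is $\mathcal P_{t'}$ conditioned on $X'$, with the private history $X'$ replaced by $X$.

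The other players' points, both in the scripts and afterwards, occur in $\mathcal P_{t'}$ and are already covered. So are the predecessors of $X$. At $X$ and at its successors of positive probability, direct play is optimal by $(\dagger)$ for $t'$. Lemma A.4 therefore extends the list to cover $X$.

There are finitely many good points, so repeating this step completes the induction. ∎
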